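\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\kk}{\Bbbk}
\newcommand{\OC}{\mathcal O}
\newcommand{\EC}{\mathcal E}
\newcommand{\DC}{\mathcal D}
\newcommand{\NC}{\mathcal N}
\newcommand{\HH}{\mathsf H}
\newcommand{\ot}{\otimes}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
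\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\cone}{cone}

\title[Small denominators]{Small denominators in the antispherical Hecke category\\
{\normalfont\small or: a range in which Andersen's conjecture survives}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The characters of tilting modules for a simple algebraic group in characteristic $p$ record the sizes of the indecomposable objects in the antispherical Hecke category. These objects are cut out by idempotents, and they have their characteristic zero size unless $p$ divides certain denominators. The direct estimate allows the number of digits in these denominators to grow exponentially with the length. We prove that polynomially many digits suffice. It follows that for every root system there is a $c>0$ such that, for all primes $p$ outside a set of density zero, Soergel's Kazhdan--Lusztig formula gives the character of every indecomposable tilting module of height at most $p^{1+c}$.

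The main tool is a construction of the simple exotic sheaves on the Springer resolution by rounds of linear algebra, where the number of rounds does not depend on the highest weight.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}

An indecomposable Soergel bimodule is the image of an idempotent on a Bott--Samelson bimodule. In \cite{El}, Elias computes this idempotent for the longest element of a parabolic subgroup in type $A$, and uses it to categorify induced trivial modules. He also explains why one would like to understand the other idempotents. Their denominators determine the primes at which an indecomposable object has its generic size, and modular representation theory depends on knowing those primes.

We study this question for the \emph{antispherical module} of an affine Weyl group, which is induced from the sign module of the finite Weyl group. Here it becomes a question about tilting modules. Let $G$ be a simply connected simple algebraic group in characteristic $p$, with $p$ greater than the Coxeter number $h$. For a dominant weight $\lambda$, let $T(\lambda)$ be the indecomposable tilting module, and let $T_q(\lambda)$ be its counterpart for the quantum group at a complex primitive $p$-th root of unity. The character of $T_q(\lambda)$ is given by antispherical Kazhdan--Lusztig polynomials \cite{So1,So2}, and that of $T(\lambda)$ by their $p$-analogues \cite{AMRW}. Having generic size thus means that
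\begin{equation}\label{generic}
\ch T(\lambda)=\ch T_q(\lambda).
\end{equation}

Call $\la\lambda+\rho,\alpha_0^\vee\ra$ the \emph{height} of $\lambda$, where $\alpha_0^\vee$ is the highest coroot. Andersen \cite{An} conjectured that \eqref{generic} holds below height $p^2$. Speyer and Williamson have recently announced counterexamples, already for $SL_4$; see the account in \cite{MRec}. On the other hand, it follows from \cite{AMRW} that for fixed $m$ the formula holds up to height $mp$ for all but finitely many $p$. One would like to know how much of the range between these two statements can be saved. This is the subject of our main theorem.

\begin{thm}\label{main}
There is a constant $C$, depending only on the root system, with the following property. For each integer $m\ge2$ there is a positive integer $D_m$ with
\[ \log D_m\le m^C, \]
such that \eqref{generic} holds for every prime $p\nmid D_m$ and every dominant $\lambda$ of height at most $mp$.
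\end{thm}

\begin{cor}\label{ranges}
Fix a root system.
\begin{enumerate}
\item For every $\varepsilon>0$ there is a $c>0$ such that, for all but $O(x^\varepsilon)$ of the primes $p\le x$, formula \eqref{generic} holds for all $\lambda$ of height at most $p^{1+c}$.
\item There is a $c>0$ such that, for every sufficiently large prime $p$, formula \eqref{generic} holds for all $\lambda$ of height at most $p(\log p)^c$.
\end{enumerate}
\end{cor}

To our knowledge, \eqref{generic} was not known in a range of the form $p^{1+c}$ for a general root system, even for infinitely many $p$. Chapter \ref{sec-conseq} gives consequences for the $p$-canonical basis and for decomposition numbers of symmetric groups.

\begin{example}
For $SL_2$ and $\lambda+1=p^2+p$, the module $T(\lambda)$ has two Weyl factors while $T_q(\lambda)$ has one. So every odd prime less than $m$ divides $D_m$, and $\log D_m$ must grow at least linearly. Only the exponent in Theorem \ref{main} can be improved.
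\end{example}

\begin{remark}
We do not compute $C$, and the value produced by the proof is very large. We do not identify the exceptional primes, and we do not claim that they can be removed from Corollary \ref{ranges}(1). The rank is fixed throughout. For the growth of exceptional primes with the rank, see \cite{Wi}.
\end{remark}

\subsection{Karoubi envelopes and denominators}

There are two obvious ways to bound the denominators of an idempotent attached to a word of length $\ell$.

The first is to work inside the Bott--Samelson object. Its intersection forms can have exponentially many rows, so Hadamard's inequality gives an integer with exponentially many digits. This is the method behind Fiebig's bound for Lusztig's character formula \cite{Fi}. In Corollary \ref{ranges}, a bound of this kind yields heights of about $p\log p$ and $p\log\log p$.

The second is to add one simple reflection at a time, passing to the top summand after each step. The matrices are now much smaller. However, each use of Cramer's rule may multiply the number of digits by the size of the matrix, and there are $\ell$ steps. The outcome is again exponential.

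A polynomial bound calls for a construction which has both small matrices and a bounded number of steps. We find one in another realization of the same category.

\subsection{Exotic sheaves}

Bezrukavnikov \cite{Be} showed that quantum tilting modules correspond to the simple objects of the \emph{exotic} $t$-structure on equivariant coherent sheaves on the Springer resolution. A simple object is the image of a map from a standard object to a costandard one, and these two are close to being line bundles. The difficulty is that the image is taken in the exotic heart.

By a theorem of Bezrukavnikov and Mirkovi\'c \cite{BM}, the exotic $t$-structure is a perverse $t$-structure for modules over one fixed algebra on the nilpotent cone. Perverse truncation can be carried out one codimension at a time, using only syzygies and duals. The number of steps is therefore governed by the dimension of the nilpotent cone, and not by the weight. This gives each simple exotic sheaf a presentation over $\Q$ of polynomial size, which we reduce modulo $p$ and feed into the functor of Achar and Riche \cite{AR}.

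The idea of comparing simple exotic sheaves with tilting modules by reduction modulo $p$ is taken from Achar, Hardesty and Riche \cite{AHR}, where $p$ is large depending on the weight. Our truncation procedure is a variant of the construction of perverse coherent sheaves by Deligne, Arinkin--Bezrukavnikov \cite{AB} and Kashiwara \cite{Ka}. What is new here is the uniform polynomial bound.

\medskip
\noindent{\bf Structure of the paper.}
Chapter \ref{sec-back} states the results we quote. Chapter \ref{sec-models} constructs the small presentations: standard objects are treated in \S\ref{subsec-standard}, ordinary truncation in \S\ref{subsec-ordinary}, and exotic truncation in \S\ref{subsec-perverse}. In Chapter \ref{sec-modp} we reduce modulo $p$ and prove Theorem \ref{main}. Chapter \ref{sec-conseq} contains the corollaries. Notation is collected in the appendix.

\section{Background}\label{sec-back}

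From now on $G$ is a split simply connected simple group over $\Z$, with Lie algebra $\mathfrak g$ and Chevalley generators $e_i,f_i$. Let $B$ be the negative Borel subgroup and $\mathfrak n$ the Lie algebra of its unipotent radical. Let $\mathbf X\supset\mathbf Q$ be the weight and root lattices, $W$ the Weyl group, and $N$ the number of positive roots. Fix a $W$-invariant Euclidean norm $|\cdot|$ on $\mathbf X$. We write $\mu^+$ and $\mu^-$ for the dominant and antidominant elements of $W\mu$.

A \emph{constant} is a number depending only on the root system, and on choices made once for that root system. The same applies to the constants implied by $O(\cdot)$. Thus $s^{O(1)}$, for $s\ge2$, is a quantity bounded by a constant power of $s$.

\subsection{Tilting modules and the antispherical module}

For $\mu\in\mathbf Q$, let $w_\mu$ be the shortest element of the coset $Wt_\mu$ in $W\ltimes\mathbf Q$. Its length is comparable to $|\mu|$, up to an additive constant. For $p>h$ and the $p$-dilated dot action, the weights $w_\mu\cdot0$ are the dominant weights of the principal block, and $w_\mu\cdot0+\rho$ lies in $W(p\mu+\rho)$. We write $\mathsf M(\lambda)$ and $\mathsf N(\lambda)$ for Weyl and induced modules, of either the algebraic or the quantum group.

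The proof of Theorem \ref{main} uses two standard facts, valid for $p>h$.
\begin{itemize}
\item[(T1)] $\ch T(\lambda)-\ch T_q(\lambda)$ is a nonnegative combination of characters of quantum tilting modules \cite{An}.
\item[(T2)] Suppose $\lambda$ lies in the lower closure of the alcove of $w_\mu\cdot0$. Translating $T(w_\mu\cdot0)$ to the block of $\lambda$ gives a sum of copies of $T(\lambda)$, whose number is the order of the stabilizer of $\lambda$. The same holds for $T_q$. See \cite[II.E.11]{Ja} and \cite{So1}.
\end{itemize}
For Corollary \ref{hecke} we also need the character formulas \cite{So1,So2,AMRW}
\begin{equation}\label{charformulas}
(T_q(w\cdot0):\mathsf M(y\cdot0))=n_{y,w}(1),\qquad (T(w\cdot0):\mathsf M(y\cdot0))={}^pn_{y,w}(1).
\end{equation}
Here $y$ and $w$ run over the $w_\mu$, and $n_{y,w}$ and ${}^pn_{y,w}$ are the ordinary and $p$-canonical antispherical polynomials. The difference ${}^pn_{y,w}-n_{y,w}$ has nonnegative coefficients.

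\subsection{Exotic sheaves}

Let $Y=G\times^B\mathfrak n$ be the Springer resolution. The group $\mathbb G_m$ scales the fibres so that linear functions have degree $2$, and $\la1\ra$ denotes the grading shift. For a field $\kk$, put
\[ \DC_\kk=D^b\mathrm{Coh}^{G\times\mathbb G_m}(Y_\kk). \]
We write $\OC(\nu)$ for the line bundles and $X^\vee=R\mathcal Hom(X,\OC_Y)$ for the derived dual. In the next two theorems, $\kk$ is either $\C$ or $\overline{\mathbb F}_p$ with $p>h$.

\begin{thm}[See \cite{Be,BR,MR}]\label{exotic}
The category $\DC_\kk$ has a $t$-structure $(\DC^{\le0},\DC^{\ge0})$, called exotic, whose heart contains standard and costandard objects $\Delta_\mu,\nabla_\mu$ for $\mu\in\mathbf X$. They have the following properties.
\begin{enumerate}
\item $\Hom(\Delta_\mu,\nabla_\mu)$ is one-dimensional, and the image $L_\mu$ of a nonzero map is simple.
\item If $|\nu|<|\mu|$, then $\Hom(\OC(\nu),\nabla_\mu\la n\ra[i])$ and $\Hom(\Delta_\mu,\OC(\nu)\la n\ra[i])$ vanish for all $n$ and $i$.
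\item There is a finite set of Fourier--Mukai functors such that, for each $\mu$, one has $\nabla_\mu\cong J\OC(\mu^+)$ and $\Delta_\mu\cong J'\OC(\mu^-)$ for some $J,J'$ in the set, independent of $\kk$. Their kernels are equivariant perfect complexes on $Y\times Y$ over $\Z[1/h!]$, with support proper over both factors.
\end{enumerate}
\end{thm}

The functors in (3) are composites of at most $N$ generators of the braid group action or their inverses, followed by a bounded grading shift. Part (2) holds because the standard and costandard objects are obtained by mutating the line bundles, in an order compatible with the convex hulls of the $W$-orbits.

Let $\mathcal R_\kk$ be the principal block of $G_\kk$ when $\kk=\overline{\mathbb F}_p$, and the principal block of Lusztig's quantum group at a primitive $p$-th root of unity when $\kk=\C$.

\begin{thm}[See \cite{ABG,Be} for $\C$, and \cite{AR} for $\overline{\mathbb F}_p$]\label{degrading}
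There is a triangulated functor $\Phi\colon\DC_\kk\to D^b(\mathcal R_\kk)$ such that, for all $X$, all $i$ and all $\nu\in\mathbf Q$,
\begin{align*}
\Hom(\Phi X,\mathsf N(w_\nu\cdot0)[i])&\cong\bigoplus_n\Hom(X,\nabla_\nu\la n\ra[n+i]),\\
\Hom(\mathsf M(w_\nu\cdot0),\Phi X[i])&\cong\bigoplus_n\Hom(\Delta_\nu,X\la n\ra[n+i]).
\end{align*}
When $\kk=\C$ and $\mu\in\mathbf Q$, one has $\Phi(L_\mu)\cong T_q(w_\mu\cdot0)$.
\end{thm}

Here $\Phi$ is taken to be zero on the summands of $\DC_\kk$ where the centre of $G$ acts nontrivially.

\subsection{The noncommutative Springer resolution}

Let $\NC$ be the nilpotent cone over $\C$. It is Gorenstein of dimension $2N$, and consists of finitely many orbits, all of even codimension. For a coherent sheaf $M$ on $\NC$, let $\codim M$ be the codimension of its support, with $\codim0=\infty$.

Bezrukavnikov and Mirkovi\'c \cite[\S1.5]{BM} construct an equivariant vector bundle $\EC$ on $Y$ over $\Z[1/h!]$ which is a tilting generator. Its (non-equivariant) endomorphism algebra $A$ is a graded algebra with a $G$-action, finite over the ring of functions on $\mathfrak g$. It is torsion-free, and its formation commutes with base change. The algebra $A_\Q$ has finite global dimension. The functor $R\Hom(\EC,-)$ identifies $\DC_\Q$ with the bounded derived category of finitely generated graded $G$-equivariant $A_\Q$-modules.

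We write $\HH^i(X)=\Ext^i(\EC,X)$, with non-equivariant Ext, and $\tau_{\le c},\tau_{>c}$ for the corresponding \emph{ordinary} truncations. The bundle $\EC^\vee$ is also a tilting generator, with algebra $A^{\rm op}$. \emph{On a dual object $X^\vee$, the symbols $\HH^i$ and $\tau$ always refer to $\EC^\vee$.} The resolution $Y\to\NC$ is crepant, so Grothendieck duality gives
\begin{equation}\label{duality}
R\Hom(\EC^\vee,X^\vee)\cong R\Hom_{\OC_\NC}\bigl(R\Hom(\EC,X),\OC_\NC\bigr).
\end{equation}

\begin{thm}[See {\cite[\S6.2]{BM}} and \cite{Be}]\label{perverse}
The exotic $t$-structure on $\DC_\C$ corresponds to the middle perversity $t$-structure on equivariant $A_\C$-modules. That is,
\begin{align*}
X\in\DC^{\le0}&\iff\codim\HH^i(X)\ge2i\ \text{ for all }i,\\
X\in\DC^{\ge0}&\iff\codim\HH^i(X^\vee)\ge2i\ \text{ for all }i.
\end{align*}
\end{thm}

\begin{remark}
In \cite{BM} this $t$-structure is called \emph{perversely exotic}, and the word exotic is reserved for the ordinary $t$-structure on $A$-modules. We follow the usage of \cite{MR,AR}.
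\end{remark}

\subsection{Linear algebra}

A rational matrix has \emph{size} at most $s$, where $s\ge2$, if $s$ bounds its number of rows and columns and the number of binary digits in each numerator and denominator.

\begin{lemma}\label{cramer}
Let $M$ be a rational matrix of size at most $s$.
\begin{enumerate}
\item The kernel of $M$ has a basis of size $s^{O(1)}$. Some of the standard basis vectors give a basis of the cokernel, and the projection to the cokernel then has size $s^{O(1)}$. A solvable system $Mx=y$, with $y$ of size at most $s$, has a solution of size $s^{O(1)}$.
\item There is a positive integer $D$ with $\log D\le s^{O(1)}$ such that, for $p\nmid D$, the matrix $M$ is $p$-integral and keeps its rank modulo $p$, and the bases in (1) are also bases over $\Z_{(p)}$ and over $\mathbb F_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Clear denominators, choose a nonzero minor of maximal order, and apply Cramer's rule and Hadamard's inequality. For $D$, take the absolute value of this minor times the common denominator.
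\end{proof}

Sums, products and tensor products of two matrices of size at most $s$ also have size $s^{O(1)}$. We may combine all these operations freely, \emph{provided that they are nested only a constant number of times}.

\begin{thm}[Hermann's bound; see \cite{He} and {\cite[\S3]{As}}]\label{hermann}
Consider $t\ge1$ homogeneous linear equations over $\Q[x_1,\ldots,x_k]$, with coefficients of degree at most $a$, where $a\ge1$. The module of solutions is generated by vectors whose entries have degree at most $(2ta)^{2^k}$.
\end{thm}

For us $k=\dim\mathfrak g$ is a constant, so this bound is polynomial in $t$ and $a$.

\section{Small models of simple exotic sheaves}\label{sec-models}

\subsection{Models}

Fix a multiple $d$ of $h!$, to be enlarged finitely many times in \S\ref{subsec-standard}. Let $S$ be the polynomial ring of functions on $\mathfrak g$ over $\Z[1/d]$, in the coordinates of a Chevalley basis. Fix a finite presentation of $A$ as an $S$-module, whose generators $a_1=1,a_2,\ldots,a_r$ are homogeneous weight vectors. A \emph{monomial} of $A$ is a monomial of $S$ times some $a_i$.

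The graded piece $A_n$ is spanned by $(|n|+2)^{O(1)}$ monomials, and their weights have norm $O(|n|+1)$. In degrees at most $s$, the linear relations among monomials, the products of two monomials, and the action of the $e_i$ and $f_i$ are all given by matrices of size $s^{O(1)}$. Indeed, they follow from finitely many fixed formulas by $S$-linearity and the Leibniz rule.

\begin{defn}
A \emph{based module} is a finite-dimensional graded $G_\Q$-module $V$ with a basis of homogeneous weight vectors. It has size at most $s$ if $s$ bounds the absolute values of its degrees, the norms of its weights, and the sizes of the matrices of the $e_i$ and $f_i$.

A morphism $\EC\ot V\to\EC\ot V'$ in $\DC_\Q$ is a $G$-invariant element of degree zero in $A_\Q\ot\Hom(V,V')$. It has size at most $s$ if $V$ and $V'$ do, and if it can be written in terms of monomials with a coefficient vector of size at most $s$.

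A \emph{piece} is an object $\EC\ot V$ together with an idempotent endomorphism, and stands for the image of that idempotent. A \emph{model} is a bounded complex of pieces. It has size at most $s$ if all its idempotents and differentials do.
\end{defn}

\emph{Every model below is concentrated in cohomological degrees bounded by a constant.} This is part of each statement about models, and will be clear from the constructions.

A piece corresponds to a summand of $A_\Q\ot V$, which is a projective equivariant module because $G_\Q$ is reductive. Hence morphisms between models in $\DC_\Q$ are chain maps up to homotopy. The cone of a chain map of size at most $s$, between models of size at most $s$, is a model of size $s^{O(1)}$.

The same definitions apply to $\EC^\vee$ and $A^{\rm op}$. Since $(\EC\ot V)^\vee=\EC^\vee\ot V^*$, the dual of a model for $\EC$ is a model for $\EC^\vee$, obtained by transposing matrices.

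\begin{claim}\label{solve}
Consider a constant number of linear equations in a constant number of unknown morphisms between pieces. Suppose that the pieces and the given morphisms have size at most $s$. If there is a solution, there is one of size $s^{O(1)}$. The solutions of the homogeneous system are spanned by solutions of size $s^{O(1)}$.
\end{claim}

\begin{proof}
An unknown morphism involves only monomials of degree at most $2s$, so it has $s^{O(1)}$ rational coordinates. Invariance under $G$, compatibility with the idempotents, and the given equations are linear conditions of size $s^{O(1)}$ on these coordinates, modulo the relations among monomials. Apply Lemma \ref{cramer}.
\end{proof}

\subsection{Statement and outline}

The goal of this chapter is the following result.

\begin{thm}\label{small}
For every $\mu\in\mathbf X$ there is a model of size $(|\mu|+2)^{O(1)}$ whose extension of scalars to $\C$ is isomorphic to $L_\mu$.
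\end{thm}

We first find models for $\Delta_\mu$ and $\nabla_\mu$, by treating all weights at once. Next we show that one ordinary truncation costs only a constant power of the size. Finally we write exotic truncation in terms of $2N+2$ ordinary truncations.

\subsection{Standard and costandard objects}\label{subsec-standard}

\begin{prop}\label{standard}
After enlarging $d$, the following holds for every $\mu$. There are two models of size $(|\mu|+2)^{O(1)}$, defined over $\Z[1/d]$, whose base changes to $\kk$ are $\nabla_\mu$ and $\Delta_\mu$ whenever $\kk=\C$ or $\kk=\overline{\mathbb F}_p$ with $p\nmid d$.
\end{prop}

\begin{proof}
Let $\omega_i$ be the fundamental weights, and put
\[ P=\Sym\Bigl(\bigoplus_iH^0(G/B,\OC(\omega_i))\Bigr),\qquad \mathcal L=\bigoplus_{\nu\text{ dominant}}\OC(\nu). \]
Grade $P$ by $\mathbf X$, with the $i$-th summand in degree $\omega_i$. Each $\OC(\omega_i)$ is globally generated, so $\mathcal L$ is a quotient of $\OC_Y\ot P$. It is therefore an equivariant $\mathbf X$-graded coherent sheaf on $Y\times\operatorname{Spec}P$.

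Let $J$ be one of the functors of Theorem \ref{exotic}(3). Applying $J$ in the direction of $Y$ gives a bounded complex $J\mathcal L$ with coherent cohomology, whose component of degree $\nu$ is $J\OC(\nu)$. The algebra $A_\Q\ot P$ has finite global dimension. Hence over $\Q$ the object $J\mathcal L$ is isomorphic to a finite complex of summands of objects $\EC\ot P\ot V$, where the $V$ are based modules with an additional $\mathbf X$-grading. This complex and this isomorphism involve finitely many denominators. After enlarging $d$, they are defined over $\Z[1/d]$.

Now take the component of degree $\nu$. The module $(P\ot V)_\nu$ has a basis consisting of monomials of $P$ times basis vectors of $V$. Its dimension is $(|\nu|+2)^{O(1)}$, and its degrees are bounded. Its weights, and the matrix entries of the $e_i$ and $f_i$, are $O(|\nu|+1)$, with bounded denominators. The idempotents and differentials are $P$-linear, so their entries come from a finite list which does not depend on $\nu$. We obtain a model of $J\OC(\nu)$ of the required size, compatible with base change. This takes care of the $\nabla_\mu$.

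For $\Delta_\mu$, put $\nu=-\mu^-$. By Grothendieck duality, $(J'\OC(-\nu))^\vee\cong J''\OC(\nu)$, where the kernel of $J''$ is the dual of the kernel of $J'$, twisted by the relative dualizing complex of the projection. Apply the argument above to $J''$, using $\EC^\vee$ in place of $\EC$, and dualize the result. There are finitely many functors, so $d$ is enlarged only finitely many times.
\end{proof}

\subsection{Ordinary truncation}\label{subsec-ordinary}

In this section we view pieces as $A_\Q$-modules. Everything applies equally to $\EC^\vee$.

\begin{lemma}\label{syzygy}
Let $f\colon F\to F'$ be a morphism between pieces, all of size at most $s$. Then there are a piece $F''$ and a morphism $F''\to F$, of size $s^{O(1)}$, with image $\ker f$.
\end{lemma}

\begin{proof}
Let $F$ be the image of an idempotent $\epsilon$ on $A_\Q\ot V$, and let $F'\subset A_\Q\ot V'$. Then $K=\ker f$ is the kernel of
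\[ (f,1-\epsilon)\colon A_\Q\ot V\longrightarrow A_\Q\ot(V'\oplus V). \]
Lift this map to free $S_\Q$-modules using the fixed presentation of $A$, and introduce one more unknown for each relation in the target. This exhibits $K$ as the image of the solution module of $O(s)$ linear equations over $S_\Q$, with coefficients of degree $O(s)$. By Theorem \ref{hermann}, the graded module $K$ is generated in degrees at most $b$, for some $b=s^{O(1)}$.

Let $V''=\bigoplus_{n\le b}K_n$. This is a graded $G_\Q$-module, whose dimension, degrees and weights are bounded by $s^{O(1)}$. In each degree and weight, $K$ is the kernel of a rational matrix of size $s^{O(1)}$. Lemma \ref{cramer} therefore gives a basis of $V''$ of size $s^{O(1)}$. A second application shows that the $e_i$ and $f_i$ have matrices of size $s^{O(1)}$ in this basis. The multiplication map $F''=A_\Q\ot V''\to F$ has image $K$, and its coefficients are the coordinates of the chosen basis.
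\end{proof}

\begin{prop}\label{ordinary}
Let $X$ be a model of size at most $s$, and let $c$ be an integer bounded by a constant. The canonical maps $X\to\tau_{>c}X$ and $\tau_{\le c}X\to X$ are represented by models and chain maps of size $s^{O(1)}$.
\end{prop}

\begin{proof}
Let $g\ge1$ bound the global dimension of $A_\Q$. Starting from the differential $X^c\to X^{c+1}$, apply Lemma \ref{syzygy} a total of $g+2$ times. The result is an exact sequence of size $s^{O(1)}$,
\[ F_{g+1}\xrightarrow{\,f\,}F_g\longrightarrow\cdots\longrightarrow F_0\longrightarrow X^c\longrightarrow X^{c+1}. \]
The cokernel of $f$ is a $g$-th syzygy, so it is projective over $A_\Q$. The image of $f$ is then projective as well. By complete reducibility, the splittings may be chosen to be $G\times\mathbb G_m$-equivariant. Hence the linear equation $f\sigma f=f$ has a solution $\sigma\colon F_g\to F_{g+1}$, and by Claim \ref{solve} it has one of size $s^{O(1)}$. The idempotent $1-f\sigma$ defines a piece $F'_g\subset F_g$ complementary to the image of $f$.

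Let $Z$ be the model
\[ 0\to F'_g\to F_{g-1}\to\cdots\to F_0\to X^c\to X^{c+1}\to\cdots. \]
It has no cohomology in degrees $\le c$, and it has the cohomology of $X$ in degrees $>c$. The terms of $X$ are projective, so the identity map in degrees $\ge c$ extends to a chain map $X\to Z$. Claim \ref{solve} provides an extension of size $s^{O(1)}$. This map represents $X\to\tau_{>c}X$, and the projection $\cone(X\to Z)[-1]\to X$ represents $\tau_{\le c}X\to X$.
\end{proof}

\subsection{Exotic truncation}\label{subsec-perverse}

Given an object $X$, put $X_0=X$, and for $c=0,1,\ldots,N$ define
\begin{equation}\label{recursion}
Q_c=\tau_{>c}X_c,\qquad R_c=\bigl(\tau_{\le c-1}(Q_c^\vee)\bigr)^\vee,\qquad X_{c+1}=\cone(X_c\to Q_c\to R_c)[-1].
\end{equation}
Here $Q_c\to R_c$ is the dual of the truncation map. We obtain a chain of morphisms $X_{N+1}\to\cdots\to X_0=X$.

\begin{lemma}\label{truncation}
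For $X\in\DC_\C$, the morphism $X_{N+1}\to X$ is the exotic truncation of $X$ to $\DC^{\le0}$.
\end{lemma}

\begin{proof}
We prove by induction on $c$ that
\begin{equation}\label{invariant}
\codim\HH^i(X_c)\ge\min(2i,2c)\quad\text{for all }i,
\end{equation}
and along the way that $R_c\in\DC^{\ge1}$. The inequality is vacuous for $c=0$. Assume it for $c$.

The object $Q_c$ is supported in codimension at least $2c$. By \eqref{duality}, so is $Q_c^\vee$. Thus $\HH^i(R_c^\vee)$ vanishes for $i\ge c$, and has codimension at least $2c\ge2(i+1)$ for $i\le c-1$. By Theorem \ref{perverse}, this says that $R_c\in\DC^{\ge1}$.

Let $\eta$ be the generic point of an orbit of codimension $2c$. The local ring of $\NC$ at $\eta$ is Gorenstein of dimension $2c$, so the dual of a module of finite length placed in degree $i$ is concentrated in degree $2c-i$. At $\eta$, the modules $\HH^i(Q_c)$ have finite length, and they vanish unless $i\ge c+1$. By \eqref{duality}, the modules $\HH^i(Q_c^\vee)$ vanish at $\eta$ unless $i\le c-1$. So $Q_c\to R_c$ is an isomorphism at $\eta$.

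The support of the cone of $Q_c\to R_c$ is closed and $G$-stable, and it contains no orbit of codimension $\le2c$. All codimensions are even, so this support has codimension at least $2c+2$. Away from it, $X_{c+1}$ agrees with $\tau_{\le c}X_c$. There, $\HH^i(X_{c+1})$ vanishes for $i>c$ and has codimension at least $2i$ for $i\le c$. This proves \eqref{invariant} for $c+1$.

Since $\dim\NC=2N$, the case $c=N+1$ of \eqref{invariant} says that $X_{N+1}\in\DC^{\le0}$. The cone of $X_{N+1}\to X$ is an iterated extension of $R_0,\ldots,R_N$, so it lies in $\DC^{\ge1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{small}]
Put $s=|\mu|+2$, and take the models of $\Delta_\mu$ and $\nabla_\mu$ from Proposition \ref{standard}. By Claim \ref{solve}, the chain maps between them are spanned by maps of size $s^{O(1)}$. By Theorem \ref{exotic}(1), one of these maps, say $\iota$, is not null-homotopic. Let $X=\cone(\iota)[-1]$, with its projection to $\Delta_\mu$.

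Run the recursion \eqref{recursion} on $X$ over $\Q$. It uses $2N+2$ ordinary truncations, together with a constant number of duals, compositions and cones. By Proposition \ref{ordinary}, the object $X_{N+1}$ and its map to $\Delta_\mu$ are represented by a model and a chain map of size $s^{O(1)}$.

All these operations commute with extension of scalars to $\C$. Over $\C$, the object $X$ lies in $\DC^{\ge0}$, and its zeroth exotic cohomology is the kernel of $\iota$ in the exotic heart. By Lemma \ref{truncation}, the map $X_{N+1}\to\Delta_\mu$ is the inclusion of this kernel. Its cone is therefore $L_\mu$.
\end{proof}

\section{Reduction modulo $p$}\label{sec-modp}

Let $X$ be a model of size at most $s$. Suppose that $p>s$, and that $p$ divides neither $d$ nor any denominator in $X$. For each based module $V$ in $X$, the $\Z_{(p)}$-span of the basis is stable under the $e_i$ and $f_i$. Their $p$-th powers vanish because $\dim V<p$, so the span is stable under all divided powers. It is thus a $G$-module over $\Z_{(p)}$. Since $A$ is torsion-free, the identities satisfied by the idempotents and differentials hold over $\Z_{(p)}$. So $X$ is a complex of equivariant vector bundles over $\Z_{(p)}$, and it has a reduction $X_\kk$ to $\kk=\overline{\mathbb F}_p$.

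We will use the following observation twice. An equivariant vector bundle on $Y_\kk$ is the same as a graded free $\Sym(\mathfrak n^*)$-module with a compatible $B$-action. A $B$-stable line in its lowest degree generates a subbundle of rank one. By induction,
\begin{equation}\label{filtered}
\text{each term of $X_\kk$ is filtered by line bundles $\OC(\nu)\la j\ra$ with $|\nu|,|j|=O(s)$.}
\end{equation}
The same is true for $\kk=\C$.

\begin{prop}\label{homs}
Let $X$ and $X'$ be models of size at most $s$. There is a positive integer $D$ with $\log D\le s^{O(1)}$ such that, for $p\nmid D$ and $\kk=\overline{\mathbb F}_p$, both reductions are defined and
\[ \dim\Hom(X_\kk,X'_\kk\la n\ra[i])=\dim\Hom(X_\C,X'_\C\la n\ra[i])\quad\text{for all }n,i. \]
\end{prop}

\begin{proof}
We build $D$ as a product, starting with $d$, the denominators of the two models, and the primes up to $s$.

First we dispose of large $n$. Over any field, a group $\Hom(\OC(\nu),\OC(\nu')\la n\ra[i])$ is either zero or of the form
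\[ H^i\bigl(B,\Sym^{|n|/2}(\mathfrak n^*)\ot(\nu'-\nu)\bigr). \]
A $B$-module has no cohomology unless one of its weights is $\le0$ in the dominance order \cite[II.4.10]{Ja}. The weights of $\mathfrak n^*$ are the positive roots, so the group vanishes once $|n|$ exceeds a constant multiple of $|\nu'-\nu|$. By \eqref{filtered}, there is a $b=O(s)$ such that both sides of the proposition vanish for $|n|>b$.

Now fix $n$ with $|n|\le b$. Consider pieces $F\subset\EC\ot V$ of $X$ and $F'\subset\EC\ot V'$ of $X'$. Let $U$ be the degree zero part of $A\ot\Hom(V,V')\la n\ra$. Since $\EC$ has no higher self-extensions,
\[ \Hom(\EC_\kk\ot V,\EC_\kk\ot V'\la n\ra[i])=H^i(G_\kk,U_\kk). \]
The weights of $U$ have norm $O(s)$. Multiply $D$ by all primes up to a suitable constant times $s$. For the remaining primes, the dominant weights of $U$ lie in the lowest alcove. Then $U_\kk$ is a direct sum of simple Weyl modules and has no higher cohomology \cite[II.4.13, II.5.6]{Ja}. Its invariants are the vectors of weight zero killed by the $e_i$. It follows that the groups $\Hom(X_\kk,X'_\kk\la n\ra[i])$ are the cohomology of the naive Hom complex, whose terms are sums of spaces $\Hom(F_\kk,F'_\kk\la n\ra)$.

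We compare this complex with its rational version by three applications of Lemma \ref{cramer}, each time multiplying $D$ by the integer from part (2).
\begin{itemize}
\item The module $U$ is the cokernel of a matrix of relations of size $s^{O(1)}$. This gives it a basis which is valid over $\Q$, $\Z_{(p)}$ and $\kk$.
\item Inside $U$, the space $\Hom(F,F'\la n\ra)$ consists of the vectors of weight zero which are killed by the $e_i$ and fixed by the two idempotents. It is the kernel of a matrix of size $s^{O(1)}$. So it too has a basis valid over all three rings, of size $s^{O(1)}$.
\item In these bases the differentials of the Hom complex have size $s^{O(1)}$. So they keep their ranks modulo $p$.
\end{itemize}
The cohomology therefore has the same dimension over $\kk$ as over $\Q$. There are $O(s)$ values of $n$, so the product $D$ satisfies $\log D\le s^{O(1)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
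A dominant weight of height at most $mp$ lies in the lower closure of the alcove of some $w_\mu\cdot0$ with $|\mu|\le C_1m$, where $C_1$ is a constant. By (T2), it is enough to prove \eqref{generic} for these weights $w_\mu\cdot0$. There are $m^{O(1)}$ such $\mu$.

For each of them, let $X^\mu$ be the model of $L_\mu$ from Theorem \ref{small}. Choose $b=m^{O(1)}$ bounding the norms of the weights in \eqref{filtered} for all these models. For each $\nu\in\mathbf Q$ with $|\nu|\le b$, apply Proposition \ref{homs} to the pairs $(X^\mu,\nabla_\nu)$ and $(\Delta_\nu,X^\mu)$, using the models of Proposition \ref{standard}. Let $D_m$ be the product of the resulting integers. There are $m^{O(1)}$ factors, each with $m^{O(1)}$ digits, so $\log D_m\le m^C$ for a constant $C$. Note that $h!$ divides $D_m$.

Let $p\nmid D_m$ and $\kk=\overline{\mathbb F}_p$. We claim that the spaces
\[ \Hom(X^\mu_\kk,\nabla_\nu\la n\ra[i])\quad\text{and}\quad\Hom(\Delta_\nu,X^\mu_\kk\la n\ra[i]) \]
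have the same dimensions as over $\C$, for all $\nu\in\mathbf Q$ and all $n,i$. For $|\nu|\le b$ this holds by the choice of $D_m$. For $|\nu|>b$ the spaces vanish over both fields, by \eqref{filtered} and Theorem \ref{exotic}(2).

Put $T=\Phi(X^\mu_\kk)$. By Theorem \ref{degrading}, the spaces
\[ \Hom(T,\mathsf N(w_\nu\cdot0)[i])\quad\text{and}\quad\Hom(\mathsf M(w_\nu\cdot0),T[i]) \]
have the same dimensions as the corresponding spaces for $T_q(w_\mu\cdot0)$. In particular they vanish for $i\ne0$. By the usual criterion in a highest weight category, $T$ is a tilting module placed in degree zero. The case $i=0$ computes its Weyl multiplicities, and shows that $\ch T=\ch T_q(w_\mu\cdot0)$.

Thus $T$ has highest weight $w_\mu\cdot0$, and it contains $T(w_\mu\cdot0)$ as a summand. By (T1), this summand is all of $T$.
\end{proof}

\section{Consequences}\label{sec-conseq}

\begin{proof}[Proof of Corollary \ref{ranges}]
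For (1), take $c=\varepsilon/C$ and $m=\lceil x^c\rceil+1$. The integer $D_m$ has at most $m^C/\log2=O(x^\varepsilon)$ prime factors. For any other prime $p\le x$, formula \eqref{generic} holds up to height $mp\ge p^{1+c}$.

For (2), take $c=1/(2C)$ and $m=\lceil(\log p)^c\rceil$. For large $p$ we have $\log D_m\le m^C<\log p$, so $p$ cannot divide $D_m$.
\end{proof}

In the language of the Hecke category, the theorem bounds the primes which must be inverted. The proof also bounds the generic sizes themselves.

\begin{cor}\label{hecke}
Let $\ell\ge2$.
\begin{enumerate}
\item Consider the primes $p$ such that ${}^pn_{y,w}\ne n_{y,w}$ for some $y$ and some $w$ of length at most $\ell$. Their product is at most $\exp(\ell^{O(1)})$. In particular, there are only $\ell^{O(1)}$ of them.
\item For $w$ of length at most $\ell$, one has $\sum_yn_{y,w}(1)\le\ell^{O(1)}$.
\end{enumerate}
\end{cor}

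\begin{proof}
For $p>h$, the weight $w\cdot0$ has height at most $(\ell+1)p$. If $p\nmid D_{\ell+1}$, then Theorem \ref{main} and \eqref{charformulas} give ${}^pn_{y,w}(1)=n_{y,w}(1)$. The difference of the two polynomials has nonnegative coefficients, so it is zero. This proves (1).

For (2), write $w=w_\mu$. By Theorem \ref{degrading} and \eqref{charformulas}, the sum equals
\[ \sum_{\nu,n}\dim\Hom(L_\mu,\nabla_\nu\la n\ra[n]). \]
We saw in Chapter \ref{sec-modp} that only $\ell^{O(1)}$ pairs $(\nu,n)$ contribute, and that each space is a cohomology group of a complex of dimension $\ell^{O(1)}$.
\end{proof}

Finally we return to type $A$. James's conjecture predicted that the decomposition numbers of the symmetric group $S_r$ in characteristic $p$ agree with those of its Hecke algebra at a complex primitive $p$-th root of unity whenever $r<p^2$. This is false in general \cite{Wi}. With a bounded number of rows, a power range survives for almost all $p$.

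\begin{cor}
Fix $n\ge2$ and $\varepsilon>0$. There is a $c>0$ such that the following holds for all but $O(x^\varepsilon)$ of the primes $p\le x$. If $\lambda$ and $\mu$ are partitions of $r\le p^{1+c}$ with at most $n$ rows, then the decomposition number $[S^\lambda:D^\mu]$ of $S_r$ in characteristic $p$ equals the corresponding decomposition number of the Hecke algebra.
\end{cor}

\begin{proof}
We may assume $p>n$, so that $\mu$ is $p$-regular. The two decomposition numbers are the multiplicities of $\mathsf M(\lambda)$ in $T(\mu)$ and in $T_q(\mu)$, for $SL_n$ \cite[Chapter 4]{Do}. The height of $\mu$ is at most $r+n$. Apply Corollary \ref{ranges}(1), and decrease $c$ slightly.
\end{proof}

\appendix
\section{Summary of notation}

\begin{itemize}
\item $\mathbf X$ and $\mathbf Q$ are the weight and root lattices, $h$ is the Coxeter number, and $N$ is the number of positive roots.
\item $w_\mu$ is the shortest element of $Wt_\mu$. The height of $\lambda$ is $\la\lambda+\rho,\alpha_0^\vee\ra$.
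\item $T(\lambda)$ and $T_q(\lambda)$ are modular and quantum tilting modules. $\mathsf M(\lambda)$ and $\mathsf N(\lambda)$ are Weyl and induced modules.
\item $Y\to\NC$ is the Springer resolution, and $\DC_\kk$ is its equivariant derived category.
\item $\Delta_\mu$, $\nabla_\mu$ and $L_\mu$ are the standard, costandard and simple exotic sheaves.
\item $\EC$ is the tilting generator, and $A=\End(\EC)$.
\item $\HH^i$ and $\tau$ are ordinary cohomology and truncation. They refer to $\EC$, or to $\EC^\vee$ on dual objects.
\item A piece is a summand of some $\EC\ot V$, given by an idempotent. A model is a bounded complex of pieces.
\end{itemize}

\begin{thebibliography}{AMRW}

\bibitem[AHR]{AHR} P.~Achar, W.~Hardesty and S.~Riche, On the Humphreys conjecture on support varieties of tilting modules, \emph{Transform. Groups} 24 (2019).

\bibitem[AMRW]{AMRW} P.~Achar, S.~Makisumi, S.~Riche and G.~Williamson, Koszul duality for Kac--Moody groups and characters of tilting modules, \emph{J. Amer. Math. Soc.} 32 (2019).

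\bibitem[AR]{AR} P.~Achar and S.~Riche, Reductive groups, the loop Grassmannian, and the Springer resolution, \emph{Invent. Math.} 214 (2018).

\bibitem[An]{An} H.~H.~Andersen, Tilting modules for algebraic groups, in \emph{Algebraic groups and their representations (Cambridge, 1997)}, Kluwer, 1998.

\bibitem[AB]{AB} D.~Arinkin and R.~Bezrukavnikov, Perverse coherent sheaves, \emph{Mosc. Math. J.} 10 (2010).

\bibitem[ABG]{ABG} S.~Arkhipov, R.~Bezrukavnikov and V.~Ginzburg, Quantum groups, the loop Grassmannian, and the Springer resolution, \emph{J. Amer. Math. Soc.} 17 (2004).

\bibitem[As]{As} M.~Aschenbrenner, Ideal membership in polynomial rings over the integers, \emph{J. Amer. Math. Soc.} 17 (2004).

\bibitem[Be]{Be} R.~Bezrukavnikov, Cohomology of tilting modules over quantum groups and $t$-structures on derived categories of coherent sheaves, \emph{Invent. Math.} 166 (2006).

\bibitem[BM]{BM} R.~Bezrukavnikov and I.~Mirkovi\'c, Representations of semisimple Lie algebras in prime characteristic and the noncommutative Springer resolution, \emph{Ann. of Math.} 178 (2013).

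\bibitem[BR]{BR} R.~Bezrukavnikov and S.~Riche, Affine braid group actions on derived categories of Springer resolutions, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 45 (2012).

\bibitem[Do]{Do} S.~Donkin, \emph{The $q$-Schur algebra}, Cambridge University Press, 1998.

\bibitem[El]{El} B.~Elias, Thicker Soergel calculus in type $A$, arXiv:1009.2120.

\bibitem[Fi]{Fi} P.~Fiebig, An upper bound on the exceptional characteristics for Lusztig's character formula, \emph{J. Reine Angew. Math.} 673 (2012).

\bibitem[He]{He} G.~Hermann, Die Frage der endlich vielen Schritte in der Theorie der Polynomideale, \emph{Math. Ann.} 95 (1926).

\bibitem[Ja]{Ja} J.~C.~Jantzen, \emph{Representations of algebraic groups}, second edition, American Mathematical Society, 2003.

\bibitem[Ka]{Ka} M.~Kashiwara, $t$-structures on the derived categories of holonomic $\mathcal D$-modules and coherent $\mathcal O$-modules, \emph{Mosc. Math. J.} 4 (2004).

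\bibitem[MRec]{MRec} \emph{Matrix recursion for exotic realizations}, preprint, 2026, arXiv:2612.14064.

\bibitem[MR]{MR} C.~Mautner and S.~Riche, On the exotic $t$-structure in positive characteristic, \emph{Int. Math. Res. Not.} (2016).

\bibitem[So1]{So1} W.~Soergel, Kazhdan--Lusztig polynomials and a combinatoric for tilting modules, \emph{Represent. Theory} 1 (1997).

\bibitem[So2]{So2} W.~Soergel, Character formulas for tilting modules over Kac--Moody algebras, \emph{Represent. Theory} 2 (1998).

\bibitem[Wi]{Wi} G.~Williamson, Schubert calculus and torsion explosion, \emph{J. Amer. Math. Soc.} 30 (2017).

\end{thebibliography}

\end{document}
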